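# Divergence characterizes sublinearly Morse rays in every geodesic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Murray, Qing and Zalloum characterized κ-contracting geodesic rays in proper CAT(0) spaces by their κ-lower divergence. We prove that in any geodesic space a quasi-geodesic ray is κ-Morse if and only if its κ-lower divergence is superlinear, which answers their Question 1. We extend their whole theorem to spaces with roughly convex balls, where we show that it suffices to test a single radius. In coarse median spaces we prove that κ-Morse rays have at least quadratic κ-lower divergence, which answers a question of Durham and Zalloum. In CAT(0) spaces we find the sharp threshold: a geodesic ray that is not κ-contracting has κ-lower divergence exactly $\pi r$.

## 1. Introduction

### Definitions

Let $X$ be a geodesic metric space, not necessarily proper, with base point $o$, and put $\|x\|=d(o,x)$. Let $\kappa:[0,\infty)\to[1,\infty)$ be nondecreasing, concave and sublinear. Let $b$ be a continuous $(L,A)$-quasi-geodesic ray with $b(0)=o$. Balls $B(x,R)$ are open, $|\alpha|$ is the length of a path, and $\inf\emptyset=\infty$.

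The ray $b$ is **κ-Morse** if for all $q,Q$ there is $M$ such that $d(z,b)\le M\kappa(\|z\|)$ for every point $z$ of every $(q,Q)$-quasi-geodesic with endpoints on $b$.

A *foot* of $x$ is a parameter $u$ with $d(x,b(u))=d(x,b)$. A *configuration* is a tuple $(x,y,u,v)$ in which $d(x,y)\le d(x,b)$ and $u,v$ are feet of $x,y$. The ray is **κ-contracting** if there is $c$ with $|u-v|\le c\kappa(\|x\|)$ for all configurations.

For a geodesic ray, the **κ-lower divergence** of [MQZ] is
$$\operatorname{div}_\kappa(r)=\inf \frac{|\alpha|}{\kappa(t)}.$$
The infimum is over all $t>r\kappa(t)$ and all paths $\alpha$ from $b(t-r\kappa(t))$ to $b(t+r\kappa(t))$ that avoid $B(b(t),r\kappa(t))$.

For a quasi-geodesic ray, say that a path *crosses at $t$* if it joins $b[0,t]$ to $b[t,\infty)$. Define $\operatorname{Div}_\kappa(r)$ by the same infimum, taken over all $t\ge0$ and all paths that cross at $t$ and avoid $B(b(t),r\kappa(t))$. For geodesic rays,
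$$\operatorname{Div}_\kappa(r)\le \operatorname{div}_\kappa(r)\le 2\operatorname{Div}_\kappa(2r). \tag{1.1}$$
For the second inequality, extend a crossing path along $b$ to the points $b(t\pm r\kappa(t))$; this at most doubles its length.

A function $f$ is *superlinear* if $f(r)/r\to\infty$. It is *at least quadratic* if $f(r)\ge cr^2$ for some $c>0$ and all large $r$.

### Previous results

Murray, Qing and Zalloum [MQZ] proved that four conditions on a geodesic ray in a proper CAT(0) space are equivalent: being κ-contracting, being κ-slim, having superlinear $\operatorname{div}_\kappa$, and having at least quadratic $\operatorname{div}_\kappa$. By [QR] they are also equivalent to being κ-Morse. Question 1 of [MQZ] asks whether superlinear κ-lower divergence characterizes sublinearly Morse quasi-geodesics in proper geodesic spaces.

For general κ, the strongest related results I know outside CAT(0) spaces are the following.

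- Qing, Rafi and Tiozzo [QRT] show that, in proper spaces, κ-Morse rays are κ′-weakly contracting for a possibly larger sublinear function κ′.
- Jana and Qing [JQ] characterize sublinearly Morse geodesics by middle recurrence, again with a change of sublinear function.
- Durham and Zalloum [DZ] show that κ-Morse is equivalent to κ-weakly contracting in proper locally quasi-cubical spaces, a subclass of coarse median spaces. Their Question 1 asks for a characterization by quadratic divergence in locally quasi-cubical groups.

More is known for $\kappa\equiv1$. In that case Theorem 1 below is due to Arzhantseva, Cashen, Gruber and Hume [ACGH]. Morse geodesics are strongly contracting in CAT(0) spaces [CS], injective spaces [SZ] and Hilbert geometries [IW]. Druţu, Spriano and Zbinden [DSZ] prove this for a class that includes geodesic median spaces and spaces with bounded geodesic combings, and they give a local criterion for the Morse property. The link between subquadratic divergence and limiting flats in CAT(0) spaces goes back to Kapovich and Leeb [KL].

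### New results

**Theorem 1.** *For a quasi-geodesic ray $b$ in any geodesic space, the following are equivalent.*

1. *$b$ is κ-Morse.*
2. *$\operatorname{Div}_\kappa$ is superlinear.*
3. *For each $\varepsilon>0$ there is $c$ such that $|u-v|\le\varepsilon\, d(x,b)+c\kappa(\|x\|)$ for all configurations.*

Together with (1.1), this answers Question 1 of [MQZ], without properness and without changing κ.

For the next theorem we consider two hypotheses on $X$.

**(A) Roughly convex balls.** There is $\delta\ge0$ such that any two points $y,z$ of any closed ball $\bar B(x,R)$ are joined inside $\bar B(x,R+\delta)$ by a path of length at most $d(y,z)+\delta$.

**(B) Bounded geodesic combing.** There are $k\ge1$ and a geodesic $\sigma_{xy}$ for each ordered pair of points, such that $d_{\rm Haus}(\sigma_{xy},\sigma_{xy'})\le k(d(y,y')+1)$.

Hypothesis (A) holds with $\delta=0$ in CAT(0) spaces, Busemann spaces, Hilbert geometries and geodesic median spaces. It holds with $\delta=0$ in spaces with a conical geodesic bicombing, hence in injective spaces [La]. It holds for the Teichmüller metric, whose balls are uniformly quasi-convex [LR].

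Under (A), call a geodesic ray **κ-slim** if there is $c$ with the following property. If $u$ is a foot of $x$ and $y\in b$, then every path from $x$ to $y$ of length at most $d(x,y)+\delta$ meets $\bar B(b(u),c\kappa(u))$. For $\delta=0$ this is the κ-slim condition 1 of [MQZ].

**Theorem 2.** *Let $X$ satisfy (A) or (B). There is $K_0$, depending only on $\delta$ or $k$, such that the following are equivalent for every κ and every geodesic ray $b$.*

1. *$b$ is κ-Morse.*
2. *$b$ is κ-contracting.*
3. *$\operatorname{div}_\kappa$ is at least quadratic.*
4. *$\operatorname{div}_\kappa$ is superlinear.*
5. *$\operatorname{div}_\kappa(r)>K_0r$ for at least one $r\ge1$.*

*Under (A), these are also equivalent to $b$ being κ-slim. Under either hypothesis, (1) and (2) are equivalent for quasi-geodesic rays as well.*

**Theorem 3.** *Suppose $X$ is quasi-isometric to a geodesic space that satisfies (A), satisfies (B), or is coarse median. Then a quasi-geodesic ray in $X$ is κ-Morse if and only if $\operatorname{Div}_\kappa$ is at least quadratic.*

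This answers Question 1 of [DZ]. It requires neither properness nor finite rank.

**Theorem 4.** *Let $b$ be a geodesic ray in a complete CAT(0) space. Then $\operatorname{div}_\kappa(r)\ge\pi r$ for all $r>0$. If $\operatorname{div}_\kappa(r_0)\ge(\pi+\varepsilon)r_0$ for some $r_0>0$ and $0<\varepsilon\le2$, then*
$$\operatorname{div}_\kappa(r)\ge \frac{\varepsilon^2}{2^{14}r_0}\,r^2\qquad\text{for all } r\ge 8r_0 .$$
*Hence exactly one of the following holds: $b$ is κ-contracting, or $\operatorname{div}_\kappa(r)=\pi r$ for every $r>0$.*

Section 7 shows that, for every κ, both the quadratic bound and the one-radius test fail in general proper geodesic spaces.

## 2. Preliminaries

The letters $C,C'$ denote constants that depend only on $X$, $b$, κ and previously fixed constants. Write $h(z)=d(z,b)$. Feet exist because $b$ is continuous and $\|b(t)\|\to\infty$.

Concavity gives $\kappa(at)\le a\kappa(t)$ for $a\ge1$. Also, for each $C$ there is $C'$ such that
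$$s\le C(t+\kappa(s))\ \Longrightarrow\ \kappa(s)\le C'\kappa(t). \tag{2.1}$$
Indeed, for large $s$ we have $C\kappa(s)\le s/2$, so $s\le 2Ct$. For bounded $s$, use $\kappa(t)\ge1$. In particular,
$$|u-v|\le C\kappa(\max\{u,v\})\ \Longrightarrow\ \kappa(\max\{u,v\})\le C'\kappa(u). \tag{2.2}$$

A foot $u$ of $x$ satisfies $u\le L(2\|x\|+A)$, so $\kappa(u)\le C\kappa(\|x\|)$. The following condition therefore implies that $b$ is κ-contracting.

**(S)** There is $c>0$ such that $|u-v|\le c\kappa(u)$ for all configurations.

Put $\varphi_t(z)=d(z,b[0,t])-d(z,b[t,\infty))$. This function is continuous in $z$ and nonincreasing in $t$. It has a zero on every path that crosses at $t$.

**Lemma 2.1.** *If $\varphi_t(z)=0$, then $z$ has feet $s\le t\le s'$, and $d(z,b(t))\le 2L^2(h(z)+A)$.*

*Proof.* The first claim is immediate. Since $s'-s\le L(2h(z)+A)$, one of the two feet is within $L(h(z)+A/2)$ of $t$. Thus $d(z,b(t))\le h(z)+L^2(h(z)+A/2)+A$. ∎

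**Lemma 2.2.** *If $d(x,a)\le d(x,m)$ and $d(a,m)\ge2R$, then every geodesic $[x,a]$ avoids $B(m,R)$.*

*Proof.* For $z\in[x,a]$ we have $d(z,m)\ge d(x,m)-d(x,z)\ge d(z,a)$. So $2R\le d(a,m)\le2d(z,m)$. ∎

**Lemma 2.3.** *Let $(x,y,u,v)$ be a configuration with $\ell=|u-v|>4LA$. Put $p=b(u)$, $q=b(v)$, $m=b((u+v)/2)$ and $R=\ell/(16L)$. Then $d(p,m),d(q,m)\in[4R,L\ell]$ and $d(y,m)\ge2R$. All geodesics $[p,x]$, $[x,y]$, $[y,q]$ avoid $B(m,R)$.*

*Proof.* The first bounds follow from the quasi-geodesic inequalities. Next, $d(q,m)\le d(q,y)+d(y,m)\le2d(y,m)$. Now apply Lemma 2.2 three times. ∎

Directly from the definition, $\operatorname{Div}_\kappa$ is superlinear if and only if the following holds. It is a κ-version of the recurrence conditions of [DMS, ADT].

**(R)** For each $K\ge1$ there is $M$ such that, if a path crosses at $t$, avoids $B(b(t),D)$ and has length at most $KD$, then $D\le M\kappa(t)$.

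If a path crosses at $t$ and avoids $B(b(t),D)$, then $D\le Lt+A$. Hence
$$D\le 2Lt\qquad\text{whenever } D\ge 2A. \tag{2.3}$$

## 3. Proof of Theorem 1

### κ-Morse implies (R)

Let $\alpha$ cross at $t$, avoid $B=B(b(t),D)$, and have length at most $KD$. We may assume $D\ge\max\{1,8L^2A\}$.

Define the *cost* of a rectifiable path to be its length plus $K$ times the length it spends in $B$. Among paths with the same endpoints as $\alpha$, choose $\beta$ with cost within $1$ of the infimum. Its cost is at most $KD+1\le(K+1)D$.

Replacing a subpath of $\beta$ by a geodesic saves at most $1$. So a subpath with endpoints $z,z'$ has length at most $(K+1)d(z,z')+1$. Thus $\beta$, parametrized by arclength, is a $(K+1,1)$-quasi-geodesic.

The cost bound shows that $\beta$ spends length at most $D$ in $B$. Its endpoints lie outside $B$, so it avoids $B(b(t),D/2)$. By Lemma 2.1, some $z\in\beta$ satisfies
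$$h(z)\ge \frac{D}{4L^2}-A\ge \frac{D}{8L^2}.$$
By (2.3), $\|z\|\le Lt+A+(K+1)D\le(2K+5)Lt$. The κ-Morse property now gives $h(z)\le C\kappa(t)$. Hence $D\le 8L^2C\kappa(t)$.

### (R) implies κ-Morse

We adapt the classical stability argument [BH, III.H.1.7]. Instead of a farthest point we use a penalized maximum, as in Ekeland's variational principle. This is what lets us keep the same κ.

Take a $(q,Q)$-quasi-geodesic from $b(u)$ to $b(v)$, with $u\le v$. By [BH, III.H.1.11], it is at Hausdorff distance at most $k_1$ from a path $\beta$ with the same endpoints, each of whose subpaths, from $z$ to $z'$ say, has length at most $k_1(d(z,z')+1)$. Here $k_1$ depends only on $q,Q$. By (2.1) it suffices to treat $\beta$.

Put $F(s)=d(b(s),\beta)$ for $s\in[u,v]$. We first show that $F(s)\le C\kappa(s)$.

Fix $t_0$ with $F(t_0)\ge\max\{1,2A\}$. By (2.3), $F(t_0)\le2Lt_0$. Let $t$ maximize $F(s)-|s-t_0|/(2L)$ on $[u,v]$, and put $D=F(t)$. Then
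$$F(s)\le D+\frac{|s-t|}{2L}\qquad(s\in[u,v]), \tag{3.1}$$
and
$$D\ge F(t_0)+\frac{|t-t_0|}{2L}\ge\frac{F(t_0)}{4L^2}\Big(1+\frac{|t-t_0|}{t_0}\Big)\ge \frac{F(t_0)}{4L^2}\,\frac{\kappa(t)}{\kappa(t_0)}. \tag{3.2}$$

Let $t^-=\max\{u,t-6LD\}$ and $t^+=\min\{v,t+6LD\}$. Join each $b(t^\pm)$ by a geodesic to a nearest point of $\beta$. If $t^\pm\in\{u,v\}$, this geodesic is a single point of $\beta$. Otherwise it has length at most $4D$ by (3.1), and it starts at distance at least $6D-A\ge5D$ from $b(t)$. In both cases it avoids $B(b(t),D)$.

These two geodesics and the subpath of $\beta$ between them form a path that crosses at $t$ and avoids $B(b(t),D)$. Its length is at most
$$8D+k_1(8D+12L^2D+A+1)\le\big(8+k_1(10+12L^2)\big)D.$$
By (R), $D\le M\kappa(t)$. By (3.2), $F(t_0)\le4L^2M\kappa(t_0)$, as claimed.

Now let $z\in\beta$. It divides $\beta$ into subpaths $\beta^-\ni b(u)$ and $\beta^+\ni b(v)$. By continuity, some $t\in[u,v]$ satisfies $d(b(t),\beta^-)=d(b(t),\beta^+)=F(t)$. So $z$ lies on a subpath whose endpoints are at distance $F(t)$ from $b(t)$, and
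$$d(z,b(t))\le F(t)+k_1(2F(t)+1)\le C\kappa(t).$$
Then $t\le L(\|z\|+C\kappa(t)+A)$, and (2.1) gives $h(z)\le C'\kappa(\|z\|)$.

### (R) implies (3)

Consider a configuration with $\ell=|u-v|>\max\{4LA,\varepsilon h(x)\}$, and use the notation of Lemma 2.3. The path $[p,x]\cup[x,y]\cup[y,q]$ avoids $B(m,R)$ and has length at most $4h(x)\le 64LR/\varepsilon$. By (R), $\ell\le C\kappa((u+v)/2)$. By (2.2), $\ell\le C'\kappa(u)$. Since $\kappa(u)\le C\kappa(\|x\|)$, this gives (3).

### (3) implies (2)

This follows from the next lemma, which we also use later with $\varepsilon=0$.

**Lemma 3.1.** *Let $\varepsilon\ge0$ and $c>0$. Suppose $|u-v|\le\varepsilon h(x)+c\kappa(\|x\|)$ for all configurations. Then for $r>4L^2A$,*
$$\operatorname{Div}_\kappa(r)\ge \frac{r}{2L\theta},\qquad\text{where }\ \theta=\varepsilon+\frac{20cL^3}{r}.$$

*Proof.* Let $R=r\kappa(t)$, and let $\alpha$ be a rectifiable path that crosses at $t$ and avoids $B(b(t),R)$. Call $z\in\alpha$ *central* if $d(z,b(t))\le4L^2h(z)$.

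A central point satisfies $R\le4L^2h(z)$. By (2.3),
$$\|z\|\le Lt+8L^2h(z)\le \frac{20L^3h(z)}{R}\,t .$$
The coefficient of $t$ is at least $1$, so $\kappa(\|z\|)\le20L^3h(z)/r$. Thus $|u-v|\le\theta h(z)$ for every configuration $(z,y,u,v)$ with $z$ central.

Let $z_0$ be a zero of $\varphi_t$ on $\alpha$. It is central by Lemma 2.1, because $2L^2A\le R/2$. As long as $z_i$ is central, let $z_{i+1}$ be the point at arclength $h(z_i)$ further along $\alpha$. This point exists because $\alpha$ ends on $b$. Each step has length at least $R/(4L^2)$, so we reach a first non-central point $z_n$.

Let $s_i$ be a foot of $z_i$. Since $t$ lies between two feet of $z_0$, we have $|s_1-t|\le\theta h(z_0)$. Also $|s_{i+1}-s_i|\le\theta h(z_i)$ for $i<n$. Hence $|s_n-t|\le\theta|\alpha|$.

Since $z_n$ is not central, $d(b(s_n),b(t))\ge\frac34 d(z_n,b(t))\ge\frac34R$. So $|s_n-t|\ge R/(2L)$, and $|\alpha|\ge R/(2L\theta)$. ∎

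This completes the proof of Theorem 1.

## 4. Proof of Theorem 2

### A detour lemma

Shortening a polygonal path around a ball is the idea behind navigability in [DSZ]. We prove directly the version we need.

**Lemma 4.1.** *Under (A) or (B) there is $\lambda$, depending only on $\delta$ or $k$, with the following property. Let $R\ge1$, and suppose that*
$$d(x,y)\le d(x,p)\le d(x,m),\qquad d(p,m)\ge2R,\qquad d(y,m)\ge2R.$$
*Suppose also that some geodesic $[y,q]$ avoids $B=B(m,R)$. Then $p$ and $q$ are joined outside $B$ by a path of length at most $\lambda\rho$, where $\rho=\max\{d(p,m),d(q,m)\}$.*

*Proof.* Note that $\rho\ge2R\ge2$. By Lemma 2.2, all geodesics $[x,p]$ and $[x,y]$ avoid $B$.

*Case (A).* We first prove the following claim.

> Let $e\ge0$. If two paths from $a_1,a_2$ to $z$ avoid $B$ and have length at most $d(z,m)+e$, then $a_1,a_2$ are joined outside $B$ by a path of length at most $d(a_1,a_2)+4e+4R+5\delta$.

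Follow each path for length $E=e+R+\delta$, or to its end if it is shorter, arriving at $z_i$. If $d(z,m)\le R+\delta$, then $z_1=z_2=z$ and we are done. Otherwise both $z_i$ lie in $\bar B(z,d(z,m)-R-\delta)$. By (A), they are joined by a path of length at most $d(a_1,a_2)+2E+\delta$ inside $\bar B(z,d(z,m)-R)$. This ball misses $B$, and the claim follows.

Apply the claim with $z=x$ and $e=0$. It gives a path from $p$ to $y$ outside $B$ of length at most $d(p,y)+4R+5\delta$. Apply it again to this path and $[q,y]$, with $z=y$ and $e=\rho+4R+5\delta$. The resulting path has length at most
$$6\rho+20R+25\delta\le(16+13\delta)\rho.$$

*Case (B).* Put $\rho'=\rho+2k\le(1+k)\rho$. Here the claim is as follows.

> If $a_1,a_2\in\bar B(m,\rho')$ and geodesics $[a_1,z],[a_2,z]$ avoid $B$, then $a_1,a_2$ are joined outside $B$ by a path of length at most $(28k+10)\rho'$.

If $d(z,m)\le(7k+3)\rho'$, use the two geodesics. Otherwise let $z_i\in[a_i,z]$ be at distance $2\rho'$ from $a_i$. Then $7k\rho'\le d(z,z_i)\le d(z,m)-\rho'$ and $d(z_1,z_2)\le6\rho'$.

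Let $w_1\in\sigma_{zz_1}$ be at distance $7k\rho'$ from $z_1$. By (B), some $w_2\in\sigma_{zz_2}$ is within $7k\rho'$ of $w_1$. Go from $z_1$ to $w_1$ along $\sigma_{zz_1}$, then to $w_2$ along a geodesic, then to $z_2$ along $\sigma_{zz_2}$. This path lies in $\bar B(z,d(z,m)-\rho')$ and has length at most $(28k+6)\rho'$. The claim follows.

Now move a point $x'$ along $[x,p]$ from $x$ to $p$ in steps of length at most $1$. Stop the first time $\sigma_{yx'}$ contains a point $w$ of $\bar B(m,\rho')$. This happens at the latest when $x'=p$. The geodesic $\sigma_{yx'}$ avoids $B$: either $x'=x$, or it lies within $2k$ of a geodesic that misses $\bar B(m,\rho')$. Apply the claim to $(a_1,a_2,z)=(p,w,x')$ and to $(w,q,y)$, and concatenate. ∎

**Corollary 4.2.** *Under (A) or (B), every κ-Morse quasi-geodesic ray satisfies (S).*

*Proof.* Take a configuration with $\ell=|u-v|>\max\{4LA,16L\}$. By Lemmas 2.3 and 4.1, $p$ and $q$ are joined outside $B(m,R)$ by a path of length at most $16\lambda L^2R$. Now apply (R) and (2.2). ∎

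Conversely, κ-contracting rays are κ-Morse by Theorem 1. This proves the last sentence of Theorem 2.

### One radius suffices

For the rest of this section $b$ is a geodesic ray. Put $K_0=4\lambda+5$.

**Proposition 4.3.** *If $\operatorname{div}_\kappa(r)>K_0r$ for some $r\ge1$, then (S) holds.*

*Proof.* Choose $T>0$ such that $r\kappa(t)\le t/12$ for all $t\ge T$. Let $(x,y,u,v)$ be a configuration with $u\neq v$, and put $f(t)=d(y,b(t))$.

**Case 1: $u\ge T$.** Set $t_0=u$. Given $t_i$, put $R_i=r\kappa(t_i)$, and let $t_{i+1}=t_i\pm3R_i$, where the sign is that of $v-u$. Continue as long as the new term lies between $u$ and $v$ and is at least $T$. The last term $t_n$ satisfies
$$|t_n-v|\le3R_n+T. \tag{4.1}$$
Since $t_i/t_{i-1}\in[3/4,5/4]$, also $R_i/R_{i-1}\in[3/4,5/4]$. Hence $2R_i\le|t_i-t_{i-1}|\le4R_i$.

If $n\le1$, then (4.1) gives $|u-v|\le C\kappa(u)$. If $n\ge2$ and $f(t_1)<2R_1$, then $|v-t_1|\le4R_1$, and the same conclusion holds. So assume $n\ge2$ and $f(t_1)\ge2R_1$. We show by induction that
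$$f(t_{i+1})>f(t_i)+R_i\qquad(1\le i<n). \tag{4.2}$$

Put $p=b(t_{i-1})$, $m=b(t_i)$, $q=b(t_{i+1})$ and $R=R_i$. For $i=1$, the displayed hypotheses of Lemma 4.1 hold with the given $x,y$. For $i\ge2$ they hold with $y$ in place of $x$, because inductively
$$f(t_i)>f(t_{i-1})+R_{i-1}\ge3R_{i-1}\ge2R_i.$$

Suppose a geodesic $[y,q]$ avoids $B(m,R_i)$. Lemma 4.1 then joins $p$ to $q$ outside this ball by a path of length at most $4\lambda R_i$. Extending it along $b$ to the points $b(t_i\pm R_i)$ adds at most $5R_i$. This contradicts $\operatorname{div}_\kappa(r)>K_0r$.

So $[y,q]$ meets $B(m,R_i)$. Therefore $f(t_{i+1})>(f(t_i)-R_i)+2R_i$, which is (4.2).

Sum (4.2), and use that $f$ is 1-Lipschitz with a minimum at $v$:
$$\tfrac13|t_n-t_1|\le f(t_n)-f(t_1)\le f(t_n)-f(v)\le|t_n-v|.$$
By (4.1), $|u-v|\le3R_0+12R_n+4T\le C\kappa(\max\{u,v\})$. By (2.2), $|u-v|\le c\kappa(u)$ for a constant $c$.

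**Case 2: $u<T$.** It suffices to bound $v$, so assume $v>T$. Then $\varphi_T(x)\le0\le\varphi_T(y)$, so some $x'\in[x,y]$ has feet $s\le T\le s'$. Also $d(x',y)\le h(x)-d(x,x')\le h(x')$.

Case 1 applied to $(x',x',s',s)$ gives $s'\le T+c\kappa(s')$, which bounds $s'$. Case 1 applied to $(x',y,s',v)$ then bounds $v$. ∎

Thus (5) ⇒ (S) ⇒ (2). Lemma 3.1 with $\varepsilon=0$ and (1.1) give (2) ⇒ (3). The implications (3) ⇒ (4) ⇒ (5) are trivial, and (1) ⇔ (4) follows from Theorem 1 and (1.1).

### Slimness

Assume (A). We show that κ-slimness is equivalent to (S).

Suppose (S) holds. Let $\alpha$ run from $x$ to $y\in b$ with $|\alpha|\le d(x,y)+\delta$. Every subpath of $\alpha$ also exceeds the distance between its endpoints by at most $\delta$.

Put $z_0=x$, and let $z_{i+1}$ lie at arclength $h(z_i)$ after $z_i$. Let $u_i$ be a foot of $z_i$, with $u_0$ the given foot of $x$. Stop at the first $n\ge1$ with $h(z_n)\le2c\kappa(u_n)$; it exists because $\alpha$ has finite length.

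Put $\Sigma=\sum_{i=1}^{n-1}c\kappa(u_i)$. Then $|u_0-u_n|\le c\kappa(u_0)+\Sigma$, and
$$h(x)+2\Sigma\le\sum_{i=0}^{n-1}h(z_i)\le d(x,z_n)+\delta\le h(x)+c\kappa(u_0)+\Sigma+2c\kappa(u_n)+\delta .$$
It follows that $|u_0-u_n|\le(4c+\delta)\kappa(\max\{u_0,u_n\})$. By (2.2), $d(z_n,b(u_0))\le C\kappa(u_0)$. So $b$ is κ-slim.

For the converse we follow [MQZ]. Let $(x,y,u,v)$ be a configuration. By (A), some path from $y$ to $b(u)$ of length at most $d(y,b(u))+\delta$ lies in $\bar B(x,h(x)+\delta)$. Slimness applied to this path gives
$$d(x,b(v))\le h(x)+\delta+c\kappa(v).$$
Slimness applied to $[x,b(v)]$ gives
$$d(x,b(v))\ge h(x)+|u-v|-2c\kappa(u).$$
These two inequalities and (2.2) give (S). Theorem 2 is proved. ∎

## 5. Proof of Theorem 3

By Theorem 1, we only need to show that κ-Morse rays have at least quadratic $\operatorname{Div}_\kappa$.

Let $\psi:X\to X'$ be a quasi-isometry of geodesic spaces. Choose a continuous quasi-geodesic ray $b'$, based at $\psi(o)$, with $d(b'(t),\psi(b(t)))$ bounded. Given a crossing path for $b$, cut it into pieces of length at most $1$, apply $\psi$ to the cut points, and reconnect by geodesics. For large $r$ this gives
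$$\operatorname{Div}^{b'}_\kappa(r/C-C)\le C\operatorname{Div}^{b}_\kappa(r)+C.$$
The same holds with $b$ and $b'$ exchanged. So superlinear growth and at least quadratic growth are both preserved, and by Theorem 1 so is the κ-Morse property.

Cases (A) and (B) now follow from Corollary 4.2 and Lemma 3.1.

It remains to treat a geodesic coarse median space $(X,\mu)$. Write $a\approx a'$ when $d(a,a')$ is bounded in terms of the coarse median parameters alone. We use two consequences of Bowditch's axioms [Bo].

- The map $\mu:X^3\to X$ is coarsely Lipschitz in each variable, with multiplicative constant $k\ge1$.
- Each identity valid in all median algebras holds in $X$ up to $\approx$. This follows by approximating the finitely many variables by a finite median algebra.

Put $I(P,Q)=\mu(P,Q,X)$, and let $b$ be κ-Morse.

**Step 1. If $P,Q\in b$ and $z\in I(P,Q)$, then $h(z)\le C\kappa(\|z\|)$.**

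For any $P',Q'$, the map $\mu(P',Q',\cdot)$ is coarsely Lipschitz and coarsely fixes $I(P',Q')$. Apply it to points spaced along a geodesic. This shows that any $a,a'\in I(P',Q')$ are joined by a chain in $I(P',Q')$ with at most $d(a,a')+3$ steps, each of length at most a uniform constant $E$. An $E$-chain in $I(P',Q')$ with the fewest steps between given endpoints is therefore a uniform quasi-geodesic.

Take such chains in $I(P,z)$ and $I(z,Q)$, running, up to bounded error, from $P$ to $z$ and from $z$ to $Q$. For $a\in I(P,z)$ and $a'\in I(z,Q)$, a median identity gives $\mu(a,z,a')\approx z$. Since $\mu(a,z,a)\approx a$ and $\mu(a',z,a')\approx a'$, we obtain
$$d(a,z)+d(z,a')\le C(d(a,a')+1).$$
So the two chains concatenate to a uniform quasi-geodesic from $P$ to $Q$ through $z$. The κ-Morse property proves Step 1.

**Step 2. Choosing points on a detour.**

Let $R=r\kappa(t)$ with $r>4A$. Let $\alpha$ run from $P=b(u)$ to $Q=b(v)$, where $u\le t\le v$, and avoid $B(b(t),R)$. Then $t-u\ge R/(2L)$.

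Put $g=\mu(P,Q,\cdot)$. In a median algebra this map is an idempotent homomorphism. By interpolation, choose a path $\beta$ from $P$ to $Q$ with $\beta(\tau)\approx g(\alpha(\tau))$ for all $\tau$.

Let $s\in[u,t]$, and let $z$ be a zero of $\varphi_s$ on $\beta$. Step 1 and Lemma 2.1 give $d(z,b(s))\le C\kappa(\|z\|)$. Hence $\|z\|\le Lt+A+C\kappa(\|z\|)$, and (2.1) gives $d(z,b(s))\le C'\kappa(t)$.

Let $x(s)$ be the corresponding point of $\alpha$. Since $g\circ g\approx g$, there is a constant $C_0$ with
$$d(g(x(s)),b(s))\le C_0\kappa(t),\qquad d(g(b(s)),b(s))\le C_0\kappa(t). \tag{5.1}$$

Let $N$ be a large constant, to be fixed below. None of the constants $C,C_j$ depends on $N$ or $r$. Put
$$\ell=N\kappa(t),\qquad n=\Big\lfloor \frac r{4LN}\Big\rfloor,\qquad s_i=t-(n-i)\ell\quad(0\le i\le n).$$
All $s_i$ lie in $[t-R/(4L),t]$. Since $\varphi_s$ is nonincreasing in $s$, we can choose $x(s_0),\dots,x(s_n)$ in this order along $\alpha$.

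**Step 3. Consecutive points are far apart.**

Fix $i<n$ and put
$$x=x(s_i),\quad y=x(s_{i+1}),\quad p=g(x),\quad q=g(y),\quad m=b(s_i+\ell/2).$$
For large $N$, (5.1) shows that $d(p,m),d(q,m)\le L\ell$. It also shows that $p$ and $q$ are at distance at least $\ell/(3L)$ from $g(m)$. Since $g$ is coarsely Lipschitz, for large $N$ we have
$$g(w)\approx p\ \text{ or }\ g(w)\approx q\quad\Longrightarrow\quad d(w,m)\ge \frac{\ell}{4kL}. \tag{5.2}$$

Define
$$x'=\mu(x,y,p),\quad y'=\mu(x,y,q),\quad a(z)=\mu(p,x',z),\quad a'(z)=\mu(q,y',z).$$
Since $d(p,q)\le2L\ell$, we have $d(a(z),a'(z))\le C_1\ell$ for all $z$. Median identities give $g(x')\approx p$ and $g(y')\approx q$. They also give $g(w)\approx p$ for $w\in I(p,a(z))$, and $g(w)\approx q$ for $w\in I(q,a'(z))$.

We claim that $d(x',m)<C_2\ell$, where $C_2=C_1+L+3$. Suppose not. As $z$ moves along $[p,x']$ in steps of length at most $1$, the point $a(z)$ moves in bounded steps from near $p$ to near $x'$. So, for large $N$, some $z$ satisfies
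$$(C_1+L+1)\ell\le d(a(z),m)\le(C_1+L+2)\ell.$$

Write $a=a(z)$ and $a'=a'(z)$. Build a path through the points
$$b(s_i),\ p,\ a,\ a',\ q,\ b(s_{i+1})$$
as follows. From $p$ to $a$, interpolate the image of $[p,a]$ under $\mu(p,a,\cdot)$. From $a'$ to $q$, interpolate the image of $[a',q]$ under $\mu(q,a',\cdot)$. Use geodesics for the other three pieces.

This path has length at most $C_3\ell$, and it avoids $B(m,\ell/(4kL))$. For the interpolated pieces, avoidance follows from (5.2). For $[a,a']$ it follows from the choice of $z$. For the two end pieces it follows from (5.1), when $N$ is large.

By (R), $\ell/(4kL)\le M\kappa(t)$ with $M$ independent of $N$. Fixing $N>4kLM$ gives a contradiction and proves the claim.

Finally, $d(x,m)\ge R-(R/4+A)\ge R/2$, while $d(x,x')\le k\,d(x,y)+C$. The claim gives
$$k\,d(x,y)\ge R/2-C_2N\kappa(t)-C\ge R/4$$
for all sufficiently large $r$. Summing over $i$, for large $r$,
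$$|\alpha|\ge\frac{nR}{4k}\ge\frac{r^2\kappa(t)}{32kLN}.$$
This proves Theorem 3. ∎

## 6. Proof of Theorem 4

We use standard CAT(0) facts from [BH, II.1–II.2]. We also use Reshetnyak's majorization theorem [Re]: for every closed rectifiable curve in a complete CAT(0) space, there are a convex planar region and a 1-Lipschitz map from it to the space that takes its boundary to the curve, preserving arclength.

**The bound $\pi r$.** Take a path from $b(t-R)$ to $b(t+R)$ that avoids $B(b(t),R)$, and project it to the closed ball. The image lies on the sphere and is no longer than the path. Two points of the sphere at distance $e$ subtend an angle at most $2\arcsin(e/2R)$ at the center. The endpoints subtend the angle $\pi$. The triangle inequality for angles, applied to finer and finer partitions, shows that the length is at least $\pi R$.

**A 1-Lipschitz map to the plane.** Each point $z$ has a unique foot $s(z)$, which depends continuously on $z$. For all $t\ge0$,
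$$d(z,b(t))^2\ge (s(z)-t)^2+h(z)^2. \tag{6.1}$$

We check that $\Phi=(s,h):X\to\mathbb R^2$ is 1-Lipschitz. Let $p,q$ be the projections of $x,y$ to $b$. By the four-point condition [BH, II.1.11], there is a planar quadruple $\bar x,\bar p,\bar q,\bar y$ with the same four side lengths and with diagonals at least as long.

Put $E=\bar q-\bar p$, $U=\bar x-\bar p$ and $V=\bar y-\bar q$. By (6.1), $U\cdot E\le0\le V\cdot E$. Hence
$$d(x,y)^2=|E+V-U|^2\ge|E|^2+(|V|-|U|)^2=|\Phi(x)-\Phi(y)|^2 .$$

**Lemma 6.1.** *Let $0<\eta\le1/64$. Suppose $\Phi(x)=(t-2R,2R)$, $\Phi(y)=(t+2R,2R)$ and $d(x,y)\le(4+\eta)R$. Then $b(t-R)$ and $b(t+R)$ are joined outside $B(b(t),R)$ by a path of length less than $(\pi+16\sqrt\eta)R$.*

*Proof.* Rescale and shift the parameter so that $R=1$ and $t=0$. Majorize the geodesic quadrilateral $x,b(-2),b(2),y$ by a map $G:\Omega\to X$. The region $\Omega$ is a convex quadrilateral, which we place with vertices $(\pm2,0)$ and
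$$\bar x=(-2-2\sin\theta_1,\,2\cos\theta_1),\qquad \bar y=(2+2\sin\theta_2,\,2\cos\theta_2).$$
By (6.1), its diagonals have length at least $\sqrt{20}$, so $\theta_1,\theta_2\in[0,\pi/2]$. Since $|\bar x-\bar y|\le4+\eta$, we get $\sin\theta_j\le\eta/2$. Thus $\Omega$ contains the rectangle $[-2,2]\times[0,3/2]$.

Let $w=(w_1,w_2)$ lie in this rectangle. The point at distance $w_2$ from $(-2,0)$ on the left side of $\Omega$ is within $\eta$ of $(-2,w_2)$, and $\Phi G$ maps it exactly to $(-2,w_2)$. The right side behaves in the same way. Therefore
$$|\Phi G(w)-(-2,w_2)|\le2+w_1+\eta,\qquad |\Phi G(w)-(2,w_2)|\le2-w_1+\eta .$$
So the first coordinate of $\Phi G(w)$ is within $\eta$ of $w_1$. Adding the two inequalities shows that its second coordinate is within $\sqrt{(2+\eta)^2-4}$ of $w_2$. Hence $|\Phi G(w)-w|\le3\sqrt\eta$, and (6.1) gives
$$d(G(w),b(0))\ge|w|-3\sqrt\eta .$$

The upper semicircle of radius $1+3\sqrt\eta$ about the origin lies in the rectangle, so its image under $G$ avoids $B(b(0),1)$. Extend this image along $b$ to $b(\pm1)$. The total length is at most $\pi+(3\pi+6)\sqrt\eta$. ∎

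**The quadratic bound.** Assume $\operatorname{div}_\kappa(r_0)\ge(\pi+\varepsilon)r_0$, and put $\eta=\varepsilon^2/256$. Let $R_0=r_0\kappa(\tau)$ for some $\tau$, and let $H\ge2R_0$. We claim that
$$s(x)=\tau-2R_0,\quad s(y)=\tau+2R_0,\quad h(x),h(y)\ge H\quad\Longrightarrow\quad d(x,y)\ge\frac{\eta H}2. \tag{6.2}$$

Let $x_a,y_a$ be the points at distance $a$ from $b$ on the geodesics joining $x,y$ to their projections. The function $a\mapsto d(x_a,y_a)$ is convex on $[0,H]$ and equals $4R_0$ at $0$. By Lemma 6.1 and the hypothesis, it exceeds $(4+\eta)R_0$ at $2R_0$. So $d(x_H,y_H)\ge\eta H/2$. Projection to the closed convex set $\{h\le H\}$ is 1-Lipschitz and sends $x,y$ to $x_H,y_H$. This proves (6.2).

Now let $r\ge8r_0$ and $R=r\kappa(t)<t$. Let $\alpha$ join $b(t-R)$ to $b(t+R)$ outside $B(b(t),R)$. Every $z\in\alpha$ with $s(z)\in[t-R/2,t]$ has $h(z)\ge R/2$.

The interval $[t-R/2,t]$ contains $\lfloor r/(8r_0)\rfloor\ge r/(16r_0)$ nonoverlapping intervals of length $4r_0\kappa(t)$. If $\tau$ is the midpoint of one of them, that interval contains $\tau\pm2r_0\kappa(\tau)$. Consider the subpath of $\alpha$ between the first times at which $s\circ\alpha$ takes these two values.

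These subpaths do not overlap. By (6.2) with $H=R/2$, each has length at least $\eta R/4$. Hence
$$|\alpha|\ge\frac{r}{16r_0}\cdot\frac{\eta R}{4}=\frac{\varepsilon^2r^2}{2^{14}r_0}\,\kappa(t).$$
The final dichotomy follows from Theorem 2. ∎

## 7. Why Theorems 2 and 3 need hypotheses

Fix any κ and numbers $a_n\ge2n$ for $n\ge1$. Choose $t_n\to\infty$ so that $n\kappa(t_n)\le t_n/2$ and the intervals
$$J_n=[t_n-n\kappa(t_n),\ t_n+n\kappa(t_n)]$$
are disjoint. To the ray $b=[0,\infty)$ attach, for each $n$, an arc of length $a_n\kappa(t_n)$ joining the endpoints of $J_n$. The result is a proper geodesic space in which $b$ is a geodesic ray.

The $n$th arc shows that $\operatorname{div}_\kappa(n)\le a_n$. Conversely, a detour around $B(b(t),r\kappa(t))$ must traverse the $n$th arc for some $n$ with $t\in J_n$, and this forces $r\kappa(t)\le n\kappa(t_n)$. Since $\kappa(t)/\kappa(t_n)\in[1/2,2]$, we obtain
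$$\frac{\operatorname{div}_\kappa(r)}r\ge\inf_{n\ge r/2}\frac{a_n}{4n}.$$

If $a_n/n\to\infty$, however slowly, then $b$ is κ-Morse by Theorem 1. So "superlinear" in Theorem 1 cannot be replaced by any fixed superlinear rate. If in addition $a_n=o(n^2)$, then $b$ is not κ-contracting, by Lemma 3.1.

If instead $a_n=8Kn$ with $K\ge1$, then $\operatorname{div}_\kappa(r)>Kr$ for every $r$, yet $b$ is not κ-Morse. So the one-radius test fails in general, whatever the constant.
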